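# Invertible modules for infinite groups beyond trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazza and Symonds calculated the group $T(G)$ of invertible modules when $G$ acts on a tree. Working over a field of characteristic $p$, we treat actions of any finite dimension. We split off a summand $U(G)$ of $T(G)$, which vanishes for proper actions on trees, and determine its largest possible exponent in every dimension. We compute $U(G)$ from Farrell–Tate cohomology up to dimension $2p-1$ (up to dimension $2$ if $p=2$), and show that this range is optimal. We also compute $T(G)$ for all right-angled Coxeter groups in characteristic $2$.

## 1. Introduction

Throughout, $k$ is a field of characteristic $p>0$ and $G$ is a group of type $\Phi_k$. This means that a $kG$-module has finite projective dimension whenever its restrictions to all finite subgroups do. Let $T(G)$ be the Picard group of the stable category of [MS], and let $\widehat H^*(G;k)$ be Farrell–Tate cohomology. Let $\mathcal O$ be the category of orbits $G/P$ with $P$ a non-trivial finite $p$-subgroup.

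### Previous results

* Mazza and Symonds [MS, §7] give an exact sequence for $T(G)$ when $G$ acts on a tree. They also allow more general coefficient rings and infinite stabilisers.
* For finite $G$, Grodal [Gr] identifies the kernel of restriction to a Sylow subgroup with $H^1(\mathcal O;k^\times)$. An obstruction theory for the image has been announced by Barthel, Grodal and Hunt.
* Gómez [Go] constructs a descent spectral sequence for $T(G)$ when $G$ has a cocompact model for $\underline EG$. He computes $T(G)$ for countable locally finite $p$-groups, and obtains an exact sequence for certain triangles of groups.
* Gómez and Pol [GP] extend descent to all groups with a finite-dimensional $\underline EG$.

In higher dimensions the spectral sequence has differentials and extension problems. To my knowledge these have not been analysed.

### New results

Define the *singular dimension* as follows. We write $\operatorname{sd}G\le d$ if $k$ has a resolution $C_*$ such that:

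* it splits over every finite $p$-subgroup;
* each $C_s$ is a summand of a sum of modules induced from finite subgroups;
* $C_s$ is projective for $s>d$.

There are two main sources of such resolutions.

First, let $X$ be a finite-dimensional $\mathbb F_p$-acyclic $G$-CW-complex with finite stabilisers. Then $\operatorname{sd}G\le d$ whenever $\dim X^g\le d$ for all $g$ of order $p$. Indeed, for a finite $p$-subgroup $P$, Smith theory shows that the chains on the fixed sets form a projective resolution of the constant functor on the orbit category of $P$. That functor is projective, so the resolution splits.

Second, $\operatorname{sd}G\le\operatorname{vcd}G$, because for virtually torsion-free groups the cohomological dimension relative to finite subgroups equals $\operatorname{vcd}G$ [MN].

For $e\ge0$ put
$$\delta(e)=\begin{cases}2^e&p=2,\\ 2p^e-1&p\text{ odd.}\end{cases}$$

**Theorem A.** *For every group $G$ of type $\Phi_k$ there is an exact sequence*
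$$0\to H^1(\mathcal O;k^\times)\oplus U(G)\to T(G)\xrightarrow{\rm res}\lim_{G/P\in\mathcal O}T(P)\to H^2(\mathcal O;k^\times)\oplus V(G),$$
*where $U(G)$ and $V(G)$ are defined in (2.2). They have the following properties.*

1. *If $\operatorname{sd}G\le\delta(e)$, then $p^eU(G)=0$. If $\operatorname{sd}G\le\delta(e)+1$, then $p^eV(G)=0$.*
2. *If $\operatorname{sd}G\le\delta(1)$, then, as abelian groups,*
$$U(G)\cong\ker\Big(\widehat H^1(G;k)\to\prod_PH^1(P;k)\Big)\Big/H^1(\mathcal O;k).$$
3. *For every $k$ and $e\ge 0$ there is a group $G$, acting properly and cocompactly on a contractible complex of dimension $\delta(e)+1$, such that $U(G)$ has an element of order $p^{e+1}$. Thus the range for $U(G)$ in (1) and the range in (2) are optimal at every prime.*

In particular, $U(G)=0$ if $\operatorname{sd}G\le1$, which includes finite groups and proper actions on trees. Also $V(G)=0$ if $\operatorname{sd}G\le2$.

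The next theorem is a complete calculation in arbitrary dimension. It shows that $T(G)$ can depend on cup products.

**Theorem B.** *Let $p=2$ and let $W$ be the right-angled Coxeter group of a finite flag complex $L$. Let $c$ be the number of classes of edges of $L$ under the equivalence relation generated by lying in a common triangle. Then*
$$T(W)\cong\mathbb Z^c\oplus H^1(L;k^\times)\oplus\bigoplus_{v}\big(1+H^{>0}(\operatorname{Lk}v;k)\big)\oplus\bigoplus_{|\rho|\ge2}\ \bigoplus_{j\ge1}H^j(\operatorname{Lk}\rho;k)^{\binom{|\rho|+j-2}{j-1}}.$$
*Here $v$ runs over vertices, $\rho$ runs over simplices, and $|\rho|$ is the number of vertices of $\rho$. The group law on $1+H^{>0}$ is the cup product.*

For example, the reflection group of the right-angled dodecahedron has $T(W)\cong\mathbb Z\oplus k^{12}$.

**Corollary C.** *Suppose $k$ is finite and $G$ has a cocompact model for $\underline EG$. Then $T(G)$ is finitely generated. Its rank is the number of classes of elementary abelian $p$-subgroups of rank at least $2$, under the equivalence relation generated by inclusion and conjugacy.*

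The exact sequence in Theorem A follows readily from descent; the substance of the theorem is (1)–(3). Mathew and Stojanoska [MSt] compare a ring spectrum with its units in degrees $[n,2n-1]$. Heard, Mathew and Stojanoska [HMS] extend the comparison to $[n,pn-1]$ when $(p-1)!$ is invertible. Combined with Lemma 2.1 below, that range would give $p^e$ in place of $\delta(e)$. Reaching the sharp value for odd $p$ requires the argument of §§4–5.

## 2. The exact sequence

A *diagram* is a functor on $\mathcal O^{\rm op}$. Limits of spectra and of $\infty$-categories are homotopy limits. A spectrum is *$n$-connective* if $\pi_i=0$ for $i<n$. We identify abelian groups with Eilenberg–Mac Lane spectra.

An *algebra* means a $1$-connective non-unital $E_\infty$-$k$-algebra. For an algebra $J$ put
$$\operatorname{gl}J=\tau_{\ge1}\operatorname{gl}_1(k\oplus J).$$
Translation by $1$ gives a natural equivalence of pointed spaces $\Omega^\infty J\simeq\Omega^\infty\operatorname{gl}J$. We use it to identify the homotopy groups.

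Let $\operatorname{StMod}(kG)$ be the symmetric monoidal stable $\infty$-category of [Go]. We use the abstract descent theorem of [GP, §1.2]. It applies to a system of presentable stable $\infty$-categories on the orbit category of $G$ whose restrictions have left adjoints satisfying the Mackey formula. It says that the value at $G$ is the limit over any jointly conservative family of subgroups.

Here induction and restriction are exact and preserve finite projective dimension. So their adjunction and the Mackey formula pass to $\operatorname{StMod}$. The finite $p$-subgroups are jointly conservative because $G$ has type $\Phi_k$, and the trivial subgroup contributes the zero category. Hence there is a symmetric monoidal equivalence
$$\operatorname{StMod}(kG)\simeq\lim_{G/P\in\mathcal O}\operatorname{StMod}(kP).\tag{2.1}$$

Write $k^{tP}$ for the endomorphism $E_\infty$-$k$-algebra of the unit of $\operatorname{StMod}(kP)$, so that $\pi_ik^{tP}=\widehat H^{-i}(P;k)$. Put $I(P)=\tau_{\ge1}k^{tP}$. Then $I$ is a diagram of algebras and $\tau_{\ge0}k^{tP}=k\oplus I(P)$. Define
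$$U(G)=\pi_{-1}\lim\operatorname{gl}I,\qquad V(G)=\pi_{-2}\lim\operatorname{gl}I.\tag{2.2}$$

Let $\mathfrak p(P)$ be the Picard spectrum of $\operatorname{StMod}(kP)$. Picard spaces commute with limits [MSt], so $T(G)=\pi_0\lim\mathfrak p$. We have $\pi_0\mathfrak p(P)=T(P)$ and $\tau_{\ge1}\mathfrak p(P)=\Sigma\operatorname{gl}_1k^{tP}$. The unit $k\to k^{tP}$ splits the latter diagram:
$$\tau_{\ge1}\mathfrak p\simeq\Sigma k^\times\oplus\Sigma\operatorname{gl}I.$$
Applying $\lim$ to $\tau_{\ge1}\mathfrak p\to\mathfrak p\to\pi_0\mathfrak p$ gives the exact sequence of Theorem A.

Similarly, (2.1) gives $\widehat H^1(G;k)=\pi_{-1}\lim k^{tP}$. Applying $\lim$ to $k\oplus I(P)\to k^{tP}\to\tau_{\le-1}k^{tP}$ gives
$$\ker\Big(\widehat H^1(G;k)\to\prod_PH^1(P;k)\Big)\cong H^1(\mathcal O;k)\oplus\pi_{-1}\lim I.\tag{2.3}$$

**Lemma 2.1.** *If $\operatorname{sd}G\le d$, then $H^s(\mathcal O;\widehat H^j(-;k))=0$ for all $s>d$ and all $j$. Consequently $\lim\tau_{\ge n}I$ and $\lim\tau_{\ge n}\operatorname{gl}I$ are $(n-d)$-connective.*

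*Proof.* Tate cohomology vanishes on the trivial group, so we may add $G/1$ to $\mathcal O$. Let $Y=\coprod_PG/P$, over all finite $p$-subgroups. The $P$-fixed points of the simplicial set $Y^{\bullet+1}$ are contractible for each such $P$. Therefore the higher limits are the cohomology of
$$\widehat{\operatorname{Ext}}^j_{kG}(k[Y^{\bullet+1}],k).$$
This uses Shapiro's lemma and the fact that stable Hom takes sums to products [MS, §4].

Both $k[Y^{\bullet+1}]$ and $C_*$ are projective resolutions of $k$ relative to the finite $p$-subgroups, so they are homotopy equivalent. The first assertion follows because $C_s$ is projective for $s>d$.

For the second, the limit of the $t$-th Postnikov layer is $(t-d)$-connective. So the tower of limits of Postnikov sections has $(n-d)$-connective terms, and it is eventually constant in each degree. ∎

## 3. A truncated logarithm

For a $k$-module spectrum $M$ write $\operatorname{Sym}^jM=(M^{\otimes j})_{h\Sigma_j}$. The free non-unital algebra is $\operatorname{Fr}(M)=\bigoplus_{j\ge1}\operatorname{Sym}^jM$. We use the following standard facts about the augmentation ideal filtration; see [HH], [KP] and [Ku, §2].

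* **(F1)** There is a natural tower $J=J^1\leftarrow J^2\leftarrow\cdots$ with $J^j/J^{j+1}\simeq\operatorname{Sym}^j(QJ)$, where $QJ$ denotes the derived indecomposables. Also $\operatorname{Fr}(M)^j=\bigoplus_{i\ge j}\operatorname{Sym}^iM$.
* **(F2)** If $J$ is $n$-connective, then $J^j$ is $nj$-connective.
* **(F3)** The quotient $B=J/J^p$ is obtained by induction to the commutative operad truncated to arities less than $p$. So $B$ is an algebra, and $B\to B/B^p$ has a natural retraction, given by the counit.
* **(F4)** For a $1$-connective spectrum $X$, let $A(X)$ be the augmentation ideal of $k\otimes\Sigma^\infty_+\Omega^\infty X$. Then $A$ is left adjoint to $\operatorname{gl}$, and $QA(X)\simeq k\otimes X$. The Hurewicz class $h(x)\in\pi_iA(X)$ of $x\in\pi_iX$ maps to $1\otimes x$.

The next lemma is a version of the truncated logarithm of [HMS], with nilpotence in place of a range of degrees.

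**Lemma 3.1.** *There is an equivalence of spectra $\operatorname{gl}(J/J^p)\simeq J/J^p$, natural in $J$.*

*Proof.* Let $\ell$ be a primitive root modulo $p$. Multiplication by $\ell$ on $X$ induces a natural endomorphism $\psi$ of the filtered $k$-module $E(X)=A(X)/A(X)^p$. For $j<p$ it acts as $\ell^j$ on $\pi_*\operatorname{Sym}^j(k\otimes X)$. Put
$$\Theta=\prod_{j=2}^{p-1}\frac{\psi-\ell^j}{\ell-\ell^j}.$$
Then $\Theta$ is nilpotent on $\pi_*(A(X)^2/A(X)^p)$ and is the identity on $\pi_*(k\otimes X)$. The limit of $\cdots\xrightarrow{\Theta}E(X)\xrightarrow{\Theta}E(X)$ therefore maps equivalently to $k\otimes X$. This gives a natural section $s:k\otimes X\to E(X)$.

Since $\psi h(x)=h(\ell x)=\ell h(x)$, the class $h(x)$ is fixed by $\Theta$. So it comes from the limit, and hence $s(1\otimes x)=h(x)$.

Now take $B=J/J^p$ and $X=\operatorname{gl}B$. The counit $A(X)\to B$ sends $h(x)$ to $x$. Thus the natural composite
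$$X\to k\otimes X\xrightarrow{s}E(X)\to B/B^p\to B$$
induces the identity on homotopy groups. ∎

Let $F(J)$ be the fibre of $\operatorname{gl}J\to\operatorname{gl}(J/J^p)$. Then $\pi_*F(J)=\pi_*(J^p)$, compatibly with the maps to $\pi_*J$. Multiplication by $p$ is naturally null on $k$-modules. So Lemma 3.1 gives a natural factorisation of multiplication by $p$:
$$\operatorname{gl}J\xrightarrow{\varphi_J}F(J)\longrightarrow\operatorname{gl}J.\tag{3.1}$$

## 4. Multiplication by an odd prime

In this section $p$ and $n\ge1$ are odd, and $N=p(n+1)$.

We have $\pi_{an+i}\operatorname{Sym}^a(\Sigma^nk)=H_i(\Sigma_a;\mathrm{sgn})$. This gives the following description of $\operatorname{Sym}^a(\Sigma^nk)$.

* For $2\le a<p$ it is zero.
* For $a=p$ its first two non-zero homotopy groups lie in degrees $N-2$ and $N-1$, and are one-dimensional. Indeed, $\mathbb F_p^\times$ acts on $H_i(C_p;k)$ with weight $\lceil i/2\rceil$ and on $\mathrm{sgn}$ with weight $(p-1)/2$.
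* For $p<a<2p$ its homotopy is a quotient of that of $\operatorname{Sym}^p(\Sigma^nk)\otimes(\Sigma^nk)^{\otimes(a-p)}$, since $p\nmid[\Sigma_a:\Sigma_p]$. In particular it is $(N-1)$-connective.
* For $a\ge2p$ it is $N$-connective, since $an\ge N$.

Let $M\subseteq\pi_nJ$ be a subspace of dimension at most one. It determines a map $\Sigma^nM\to J$, unique up to homotopy. Define
$$\kappa(M)=\operatorname{im}\big(\pi_{N-1}\operatorname{Sym}^p(\Sigma^nM)\to\pi_{N-1}J\big).$$
This space has dimension at most one. The construction is natural for maps of $E_\infty$-$k$-algebras, connective or not.

**Lemma 4.1.** *Let $J$ be $n$-connective, with $M=\pi_nJ$ of dimension at most one.*

(a) *$J^p$ is $(N-2)$-connective, and $\operatorname{Fr}(\Sigma^nM)^p\to J^p$ is an isomorphism on $\pi_{N-2}$.*

(b) *The image of $\pi_{N-1}(J^p)$ in $\pi_*J$ lies in $\kappa(M)+M\cdot\pi_*J$.*

*Proof.* Since $k$ is a field, we can write $QJ=Q_0\oplus Q_1\oplus Q_2$. Here $Q_0$ and $Q_1$ are concentrated in degrees $n$ and $n+1$, and $Q_2$ is $(n+2)$-connective. By (F2), $Q_0=\Sigma^nM$.

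As $\operatorname{Sym}^2Q_0=0$, facts (F1) and (F2) show that $J^2$ is $(n+2)$-connective. So $\pi_iJ\cong\pi_iQJ$ for $i=n,n+1$. Hence there is a map $J'=\operatorname{Fr}(Q_0\oplus Q_1)\to J$ inducing the inclusion on indecomposables.

Consider the summands
$$\operatorname{Sym}^aQ_0\otimes\operatorname{Sym}^bQ_1\otimes\operatorname{Sym}^cQ_2,\qquad a+b+c\ge p.$$
By the list above, such a summand is $N$-connective except in the following cases:

* $(a,b,c)=(p,0,0)$, when it is $(N-2)$-connective;
* $(a,b,c)=(1,p-1,0)$, or $p<a<2p$ and $b=c=0$. In these cases it is $(N-1)$-connective and its homotopy lies in $M\cdot\pi_*J'$.

All the exceptions have $c=0$. By (F1) and (F2), the cofibre of $(J')^p\to J^p$ is therefore $N$-connective. Both assertions now follow from the same list of summands, applied to $(J')^p$. ∎

Call a diagram of vector spaces *thin* if its values have dimension at most one, automorphisms act as the identity, and non-isomorphisms act as zero.

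**Proposition 4.2.** *Let $J$ be a diagram of $n$-connective algebras such that $\pi_nJ$ is thin. Then the map of diagrams $\varphi_J$ lifts to $\tau_{\ge N-1}F(J)$.*

*Proof.* We must show that $\operatorname{gl}J\to\tau_{\le N-2}F(J)$ is null.

*Step 1: reduction to one cohomology operation.* Put $M=\pi_nJ$. For degree reasons, $\tau_{\le n}J$ is naturally the square-zero algebra $\Sigma^nM$. By Lemma 4.1(a), the map $\tau_{\le N-2}F(J)\to\tau_{\le N-2}F(\Sigma^nM)$ is an equivalence. By naturality of $\varphi$, our map factors through
$$\theta_M:\ \Sigma^nM=\operatorname{gl}(\Sigma^nM)\longrightarrow\tau_{\le N-2}F(\Sigma^nM).$$

After a choice of bases, a thin diagram factors through the category $\mathcal V$ whose objects are $0$ and $k$ and whose morphisms are identities and zero maps. The source and target of $\theta$ are functors on $\mathcal V$ vanishing at $0$. The source is $\operatorname{Map}_{\mathcal V}(k,-)\wedge\Sigma^nk$. By the pointed Yoneda lemma, $\theta$ is null as a natural transformation provided that the single map of spectra
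$$\theta_k:\Sigma^nk\to\Sigma^{N-2}\pi,\qquad \pi=\pi_{N-2}\operatorname{Sym}^p(\Sigma^nk),$$
is null.

*Step 2: $\Omega^\infty\theta_k$ is null.* Let $D=\operatorname{Fr}(\Sigma^nk)$ and $K=K(k,n)$. The inclusion $\Sigma^nk\to D$ defines a class $x\in D^0(K)$. Since $\operatorname{Sym}^2(\Sigma^nk)=0$, we have $x^2=0$, and hence $(1+x)^p=1$.

Apply (3.1) and the factorisation of Step 1 to the single algebra $D$ and the unit $1+x$. It follows that the composite
$$K\xrightarrow{\Omega^\infty\theta_k}K(\pi,N-2)\longrightarrow\Omega^\infty\tau_{\le N-2}\operatorname{gl}D\simeq\Omega^\infty\tau_{\le N-2}D$$
is null. The second map is induced by the inclusion $\pi\subseteq\pi_{N-2}D$. It has a retraction, because $k$-modules split as sums of their homotopy groups. So $\Omega^\infty\theta_k$ is null.

*Step 3: $\theta_k$ is null.* As a spectrum, $k$ is a sum of copies of $\mathbb F_p$, and we may restrict to one copy. Write $n=2m-1$. The restriction is a combination, with coefficients in $\pi$, of admissible Steenrod monomials of degree
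$$N-2-n=2m(p-1)-1.$$
Such a monomial $\beta^\epsilon P^s\cdots$ has $s\le m-1$, and so has excess at most $n$. Admissible monomials of excess at most $n$ take linearly independent values on the fundamental class of $K(\mathbb F_p,n)$ [Ca]. By Step 2, all the coefficients vanish. ∎

## 5. Proof of Theorem A(1) and (2)

To iterate Proposition 4.2 we need the following property of Tate cohomology.

**Lemma 5.1.** *Let $p$ be odd. There are thin subdiagrams $M_e\subseteq\pi_{\delta(e)}I$, for $e\ge0$, with $M_0=\pi_1I$ and*
$$\big(\kappa(M_e)+M_e\cdot\pi_*I\big)\cap\pi_{\delta(e+1)}I\subseteq M_{e+1}.$$

*Proof.* Note that $\delta(e+1)=p(\delta(e)+1)-1$, so $\kappa(M_e)$ has the right degree.

For cyclic $P$, let $M_e(P)$ be the whole of $\widehat H^{-\delta(e)}(P;k)$. We have $\widehat H^*(P;k)=\Lambda(y)\otimes k[t^{\pm1}]$ with $|y|=1$ and $|t|=2$, and $M_e(P)$ is spanned by $yt^{-p^e}$. An automorphism of $P$ multiplies $y$ and $t$ by the same element of $\mathbb F_p^\times$, so it fixes this class. The class restricts to zero on proper subgroups because $y$ does. The required inclusion is automatic.

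For non-cyclic $P$, put $M_0(P)=\widehat H^{-1}(P;k)$ and $M_{e+1}(P)=\kappa(M_e(P))$. Automorphisms act trivially on $\widehat H^{-1}=H_0$. Restriction to a proper subgroup is multiplication by the index, hence zero. By naturality of $\kappa$, every $M_e(P)$ has the same two properties. So the $M_e$ are thin subdiagrams.

It remains to show that $M_e(P)\cdot\widehat H^{<0}(P;k)=0$ for non-cyclic $P$. We adapt an argument of Benson and Carlson [BC]. By Duflot's theorem [Du], $H^*(P;k)$ contains a non-zero-divisor $\zeta$ of positive even degree. Tate duality says that the product pairing into $\widehat H^{-1}$ is perfect.

Let $u$ span $\widehat H^{-1}(P;k)$. If $u\zeta\ne0$, duality gives a class $a$ with $\zeta a\ne0$ in $\widehat H^0=k$. Then $P$ has periodic cohomology, and so is cyclic since $p$ is odd. This is a contradiction, so $u\zeta=0$. Thus $M_0(P)$ maps to zero in the $E_\infty$-algebra $k^{tP}[\zeta^{-1}]$. By naturality of $\kappa$, so does every $M_e(P)$.

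Now suppose that $w\in M_e(P)$ and $a\in\widehat H^{<0}$ satisfy $wa\ne0$. Choose $b$ with $wab\ne0$ in degree $-1$. Then $wb$ is non-zero, has cohomological degree $-1-|a|\ge0$, and is killed by a power of $\zeta$. This contradicts the choice of $\zeta$. ∎

**Proposition 5.2.** *For every $p$ and $e$, multiplication by $p^e$ on the diagram $\operatorname{gl}I$ factors through $\tau_{\ge\delta(e)}\operatorname{gl}I$.*

*Proof.* Let $p=2$. Apply (3.1) and (F2) to $\tau_{\ge n}I$. They show that multiplication by $2$ on $\tau_{\ge n}\operatorname{gl}I$ lifts to $\tau_{\ge2n}\operatorname{gl}I$. Now iterate.

Let $p$ be odd and $n=\delta(e)$. Let $I_e$ be the fibre of the map of algebras
$$\tau_{\ge n}I\to\Sigma^n(\pi_nI/M_e).$$
Then $I_0=I$, and $I_e$ is $n$-connective with $\pi_nI_e=M_e$. A map from an $n$-connective diagram to $\operatorname{gl}I$ lifts to $\operatorname{gl}I_e$ whenever its image on $\pi_n$ lies in $M_e$.

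Suppose inductively that $p^e$ lifts to $\operatorname{gl}I_e$. By Proposition 4.2, multiplication by $p$ on $\operatorname{gl}I_e$ factors through $\tau_{\ge\delta(e+1)}F(I_e)$. By Lemmas 4.1(b) and 5.1, the map from this diagram to $\operatorname{gl}I$ lifts to $\operatorname{gl}I_{e+1}$. Hence $p^{e+1}$ lifts to $\operatorname{gl}I_{e+1}$. ∎

*Proof of A(1).* Put $d=\operatorname{sd}G$. By Proposition 5.2 and Lemma 2.1, multiplication by $p^e$ on $\lim\operatorname{gl}I$ factors through a $(\delta(e)-d)$-connective spectrum. Now use (2.2). ∎

*Proof of A(2).* By (2.3) we must show that $U(G)\cong\pi_{-1}\lim I$.

The diagram $I^p$ is $(2p-2)$-connective. This follows from (F2) if $p=2$, and from Lemma 4.1(a) with $n=1$ otherwise. Lemma 3.1 therefore gives an equivalence of diagrams
$$\tau_{\le2p-3}\operatorname{gl}I\simeq\tau_{\le2p-3}I.\tag{5.1}$$
If $d\le2p-2$, then by Lemma 2.1 this truncation does not change $\pi_{-1}\lim$, and we are done.

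The remaining case is $p$ odd and $d=2p-1$. For $E=I$ and for $E=\operatorname{gl}I$, the Postnikov tower and Lemma 2.1 give an exact sequence
$$\pi_0\lim\tau_{\le2p-3}E\xrightarrow{\partial}H^{2p-1}(\mathcal O;\pi_{2p-2}I)\to\pi_{-1}\lim E\to\pi_{-1}\lim\tau_{\le2p-3}E\to0.$$
As a map of sets, $\partial$ is induced by a Postnikov invariant of the diagram of pointed simple spaces $\Omega^\infty E$. That diagram is the same in both cases, so $\partial$ has the same image in both cases. The last terms agree by (5.1).

Thus $U(G)$ and $\pi_{-1}\lim I$ are extensions of the same two groups. Both are $\mathbb F_p$-vector spaces, the first by A(1). Hence they are isomorphic. ∎

## 6. Proof of Theorem A(3)

Suppose that all finite subgroups of $G$ are $p$-groups. Then a model for $\underline EG$ represents the terminal presheaf on the orbit category of finite $p$-subgroups. So limits over $\mathcal O$ can be computed cell by cell on $\underline EG$, with free cells contributing zero.

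In particular, let $\Gamma$ have a finite classifying complex and let $P\ne1$ be a finite $p$-group. Then
$$U(\Gamma\times P)=[B\Gamma,\ \Omega^\infty\Sigma\operatorname{gl}I(P)].\tag{6.1}$$
We use Maunder's form of the Kan–Thurston theorem [Ma]: every finite connected simplicial complex receives a homology equivalence from a finite aspherical complex of the same dimension.

It suffices to find an element not killed by $p^e$. Its order is then $p^{e+1}$ by A(1), since $\delta(e)+1\le\delta(e+1)$.

### The case $p=2$

Choose $B\Gamma\to\mathbb{RP}^{2^e}$ as in Maunder's theorem, and let $G=\Gamma\times\mathbb Z\times C_2$. By (6.1), $U(G)$ contains
$$[B\Gamma,\Omega^\infty\operatorname{gl}I(C_2)]\cong1+H^{>0}(\Gamma;k).$$
If $x$ is the generator of degree one, then $(1+x)^{2^e}=1+x^{2^e}\ne1$.

### The case of odd $p$

Put $m=p^e$ and $q=p^{e+2}$. Let $C=\langle c\rangle$ be cyclic of order $q$, and let $Z$ be its subgroup of order $p$. Write $\widehat H^*(C;k)=\Lambda(y)\otimes k[t^{\pm1}]$, where $t$ is the reduction of an integral class. Put $u=yt^{-1}$. We also write $t$ for the restriction of $t$ to $Z$.

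*Step 1: there is a map $g:\mathbb{CP}^m\to\Omega^\infty\Sigma\operatorname{gl}I(C)$ representing $u$ on the bottom cell.*

Grade $kC=k[z]/(z^q)$ by giving $z$ weight $1$. Take the dg algebra spanned by the homogeneous endomorphisms of the standard complete resolution of $k$. Its connective cover $R$ models $\tau_{\ge0}k^{tC}$ as an associative algebra. With a suitable sign convention, $y$ has weight $1$ and $t$ has weight $q$.

The algebra $C_*(S^1;k)\simeq\Lambda(a_1)$ has the cofibrant model
$$k\langle a_1,a_2,\dots\rangle,\qquad |a_j|=2j-1,\qquad da_j=\sum_{r+s=j}a_ra_s,$$
with homological grading. Send $a_1$ to a homogeneous cycle representing $u$. For $2\le j<q$, choose inductively an image of $a_j$ of weight $j(1-q)$. The obstruction lies in $H_{2j-2}R=k\cdot t^{1-j}$, which has weight $(1-j)q$. These weights differ because $j\ne q$, so the obstruction vanishes.

Sending $a_j$ to zero for $j\ge q$ now defines a map of associative algebras $C_*(S^1;k)\to\tau_{\le2q-3}R$. Its adjoint is a loop map from $S^1$ to the identity component of the units. Delooping gives
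$$\mathbb{CP}^\infty\to\tau_{\le2q-2}\,\Omega^\infty\Sigma\operatorname{gl}I(C).$$
Since $2m\le2q-2$, the restriction to $\mathbb{CP}^m$ lifts to the required map $g$.

*Step 2: detection.* The action of $c$ is a monoidal automorphism of the restriction functor $\operatorname{StMod}(kC)\to\operatorname{StMod}(kZ)$. It gives a map of spectra
$$f:\Sigma\operatorname{gl}I(C)\to\mathfrak p(Z)^{S^1}\to\Sigma^{-1}\mathfrak p(Z),$$
where the second arrow comes from the stable splitting $S^1_+\simeq S^0\vee S^1$.

The associated ring map $\widehat H^*(C;k)\to H^*(S^1;k)\otimes\widehat H^*(Z;k)$ extends pullback along the homomorphism $\mathbb Z\times Z\to C$, $(i,z)\mapsto c^iz$. It sends $y$ to a generator $\sigma$ of $H^1(S^1;k)$ and $t$ to $t$. So it sends $u$ to $\sigma t^{-1}$. On $\pi_2$, therefore, $f$ sends $u$ to a non-zero multiple of $t^{-1}$.

Let $x$ generate $H^2(\mathbb{CP}^m;k)$. Then $fg$ is a unit of $(k^{tZ})^0(\mathbb{CP}^m)$ of the form
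$$1+\lambda xt^{-1}+\text{higher powers of }xt^{-1},\qquad\lambda\ne0.$$
Its $m$-th power is $1+\lambda^mx^mt^{-m}\ne1$.

This remains true after pullback along a homology equivalence $B\Gamma\to\mathbb{CP}^m$ with $\dim B\Gamma=2m=\delta(e)+1$. By (6.1), $p^e$ does not kill $U(\Gamma\times C)$. ∎

## 7. Proof of Theorem B

For a simplex $\sigma$ of $L$, let $W_\sigma\cong(C_2)^\sigma$ be the subgroup generated by its vertices. The Davis complex is a model for $\underline EW$ and is the homotopy colimit of the orbits $W/W_\sigma$, including $\sigma=\emptyset$ [Dav]. So limits over $\mathcal O$ can be computed over the non-empty simplices of $L$. In particular $H^1(\mathcal O;k^\times)=H^1(L;k^\times)$.

*The free part.* We have $T(C_2)=0$, and by Dade's theorem [Da], $T(W_\sigma)=\mathbb Z\cdot[\Omega k]$ for $|\sigma|\ge2$. Hence $\lim T(P)=\mathbb Z^c$. For $k=\mathbb F_2$ the group $k^\times$ is trivial, so Theorem A(1) shows that the image of $T(W)$ has finite index. Extension of scalars gives the same for every $k$. Therefore
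$$T(W)\cong\mathbb Z^c\oplus H^1(L;k^\times)\oplus U(W).$$

*A limit formula.* For a subcomplex $K\subseteq L$ and a non-empty simplex $\rho$, let $K_\rho$ be the pointed space obtained by collapsing all simplices of $K$ that do not contain $\rho$. Let $E$ be a spectrum. Consider the covariant functor on the non-empty simplices $\tau$ of $K$ with value $E$ for $\tau\supseteq\rho$ and $0$ otherwise. Its limit is $\operatorname{Map}_*(K_\rho,E)$.

If $K$ is a simplex $\sigma$, then $K_\rho$ is contractible unless $\rho=\sigma$, when it is $S^{|\sigma|-1}$. Also $L_\rho\simeq\Sigma^{|\rho|}\operatorname{Lk}\rho$, where an empty link counts as $S^{-1}$.

*A model for $I$.* The cochain algebra $k^{hW_\sigma}$ has cohomology $k[x_v:v\in\sigma]$. The algebra $k^{tW_\sigma}$ is its localisation away from the ideal generated by the $x_v$ [Gre]. That is,
$$k^{tW_\sigma}\simeq\lim_{\emptyset\ne\tau\subseteq\sigma}k^{hW_\sigma}[x_v^{-1}:v\in\tau].\tag{7.1}$$
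This equivalence is natural in $\sigma$, because maps out of a localisation are unique when they exist.

Let $R=\tau_{\ge0}k^{tC_2}=k\oplus J$, so that $\pi_*R=k[x^{-1}]$. Put $R_\tau=\bigotimes_{v\in\tau}R$. By the Künneth theorem, the $\tau$-term of (7.1) is
$$\bigotimes_{v\in\tau}k^{tC_2}\otimes\bigotimes_{v\in\sigma\setminus\tau}k^{hC_2}.$$
It receives a map from $R_\tau$, naturally in the pair $\tau\subseteq\sigma$.

Since $R_\tau=\bigoplus_{\rho\subseteq\tau}J^{\otimes\rho}$, the limit formula gives
$$\lim_{\emptyset\ne\tau\subseteq\sigma}R_\tau=k\oplus\Sigma^{1-|\sigma|}J^{\otimes\sigma}.$$
The Čech complex in (7.1) has cohomology consisting of the polynomials, in Čech degree $0$, and the monomials with all exponents negative, in Čech degree $|\sigma|-1$. Comparing the two gives a natural equivalence of $E_\infty$-algebras
$$k\oplus I(W_\sigma)\simeq\lim_{\emptyset\ne\tau\subseteq\sigma}R_\tau.$$

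*The units.* For $\rho\neq\emptyset$, let $E_\rho$ be the total fibre of the cube $(\tau_{\ge1}\operatorname{gl}_1R_{\rho'})_{\rho'\subseteq\rho}$, whose maps are induced by the augmentations. Then $E_\rho$ is $|\rho|$-connective and $\Omega^\infty E_\rho\simeq\Omega^\infty J^{\otimes\rho}$. The natural map
$$\bigoplus_{\emptyset\ne\rho\subseteq\tau}E_\rho\longrightarrow\tau_{\ge1}\operatorname{gl}_1R_\tau$$
is an isomorphism on homotopy groups.

The limit over $\tau\subseteq\sigma$ is thus $\Sigma^{1-|\sigma|}E_\sigma$. This is $1$-connective, and $\Omega^\infty$ commutes with limits, so this limit is $\operatorname{gl}I(W_\sigma)$. Hence, naturally in $\sigma$,
$$\operatorname{gl}I(W_\sigma)\simeq\bigoplus_\rho\operatorname{Map}_*(\sigma_\rho,E_\rho).$$
Taking the limit over $\sigma$ gives $\lim\operatorname{gl}I\simeq\bigoplus_\rho\operatorname{Map}_*(L_\rho,E_\rho)$.

A simplex with empty link contributes $\pi_{|\rho|-2}E_\rho=0$ to $U(W)$. Any other simplex contributes
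$$[\Sigma^{|\rho|-1}\operatorname{Lk}\rho,\ \Omega^\infty E_\rho]_*.$$
For a vertex $v$, this is the multiplicative group $1+J^0(\operatorname{Lk}v)\cong1+H^{>0}(\operatorname{Lk}v;k)$.

For $r=|\rho|\ge2$ the source is a suspension, so the group structure depends only on the pointed space $\Omega^\infty J^{\otimes r}$. The contribution is therefore
$$\bigoplus_{j\ge1}H^j(\operatorname{Lk}\rho;\pi_{j+r-1}J^{\otimes r}).$$
Finally, $\dim\pi_{j+r-1}J^{\otimes r}=\binom{r+j-2}{j-1}$. ∎

## 8. Proof of Corollary C

Cocompactness implies that $G$ has finitely many conjugacy classes of finite subgroups. Each normaliser $N_G(P)$ acts properly and cocompactly on $(\underline EG)^P$, so it is finitely generated. Each morphism set of $\mathcal O$ is a finite union of orbits under the automorphism group of its source. Thus a skeleton of $\mathcal O$ is generated by finitely many morphisms, and $H^1(\mathcal O;k^\times)$ is finite.

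In the proof of Lemma 2.1, take $C_*$ to be the cellular chains of $\underline EG$. This shows that the groups $H^s(\mathcal O;\widehat H^j(-;k))$ are finite, and zero for large $s$. Hence $U(G)$ and $V(G)$ are finite. The group $H^2(\mathcal O;k^\times)$ is killed by $|k^\times|$. By Theorem A, the map $T(G)\to\lim T(P)$ has finite kernel and torsion cokernel.

Each $T(P)$ is finitely generated [Pu]. By Alperin's theorem [Al], restriction identifies $T(P)\otimes\mathbb Q$ with the rational functions on the elementary abelian subgroups of $P$ of rank at least $2$ that are constant under inclusion and conjugacy.

There are only finitely many homomorphisms between representatives of the conjugacy classes of finite $p$-subgroups. So $\lim T(P)$ is the kernel of a map between finite products of these groups. It is therefore finitely generated, and its formation commutes with $\otimes\,\mathbb Q$. This gives the stated rank. ∎
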